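\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem*{rmk}{Remark}
\newtheorem*{defi}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\OS}{\mathrm{OS}}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Xc}{\mathcal X}
\newcommand{\Yc}{\mathcal Y}
\newcommand{\Hc}{\mathcal H}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Existence and validity of recirculating solutions\\ of the steady rotating Prandtl equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

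\begin{document}
\maketitle

\begin{abstract}
We study the nonlinear western boundary layer of a steady wind-driven ocean. When the inertial parameter is below a threshold, we construct solutions of the rotating Prandtl equation whose velocity changes sign infinitely many times, for any smooth interior flow and coastline that are periodic in latitude. For a straight coast and a nonvanishing transport, we prove that this layer describes exact solutions of the full viscous model with no-slip conditions. The threshold does not depend on the viscosity, so the Reynolds number of the layer tends to infinity in the limit.
\end{abstract}

\section{Introduction}

This article deals with sign-changing solutions of the boundary layer problem
\begin{equation}\label{pr}
\left\{\begin{array}{rcl}
\lambda_0\nu(y)(u\p_\xi v+v\p_yv)+\psi-\nu(y)^2\p_\xi^2v&=&\psi^0(y),\\
(u,v)&=&(-\p_y\psi,\p_\xi\psi),\\
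\psi|_{\xi=0}=v|_{\xi=0}&=&0,\\
\lim_{\xi\to\infty}\psi&=&\psi^0(y),
\end{array}\right.
\end{equation}
where $\xi>0$ and $y\in\T=\R/2\pi\mathbb Z$, and with their role in the steady ocean model
\begin{equation}\label{qg}
\left\{\begin{array}{ll}
\mathcal N(\psi):=\lambda_0\eps^2\,\nabla^\perp\psi\cdot\nabla\Delta\psi+\p_x\psi-\eps^3\Delta^2\psi=f&\text{in }\Omega=(0,1)\times\T,\\
\psi=\p_x\psi=0&\text{on }\p\Omega.
\end{array}\right.
\end{equation}
Here $f$ is the curl of the wind stress, $\eps^{-3}$ is the Reynolds number, $\lambda_0>0$ measures inertia, and $\nu\ge1$ encodes the slope of the coast. The straight coast in \eqref{qg} corresponds to $\nu\equiv1$. As $\eps\to0$, solutions of \eqref{qg} are expected to approach the Sverdrup flow
$$\psi^S(x,y)=-\int_x^1f(x',y)\,dx',$$
corrected near $x=0$ by a solution of \eqref{pr} with $\xi=x/\eps$ and $\psi^0=\psi^S|_{x=0}$.

Like the classical Prandtl equation, \eqref{pr} is parabolic in $y$, forward where $v>0$ and backward where $v<0$. For weak inertia both signs occur. Indeed, put
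$$h=\frac{\sqrt3}2,\qquad L=\frac\pi h .$$
For $\lambda_0=0$ and $\nu\equiv1$, the solution is Munk's layer $\psi^0(1+\theta_M)$ \cite{Munk}, where
$$\theta_M=-e^{-\xi/2}\Big(\cos h\xi+\frac{\sin h\xi}{\sqrt3}\Big),\qquad \theta_M'=\frac1h\,e^{-\xi/2}\sin h\xi .$$
However small $\lambda_0$ is, the nonlinearity is a singular perturbation, since it contains all the $y$-derivatives of the equation.

\subsection{Short review of earlier work}

Formal expansions around Munk's layer go back to Munk, Groves and Carrier \cite{MGC}. Ierley and Ruehr \cite{IR} studied solutions with separated variables. Dalibard and Paddick \cite{DP} used Ole\u{\i}nik's method \cite{OS} to solve \eqref{pr} on an interval in $y$, with $v>0$, when $\psi^0>0$ and $\inf\lambda_0(\psi^0)'\nu^{-1/3}>2$. They observed that $v$ should change sign for small $\lambda_0$, a case which that method cannot reach, and their derivation of \eqref{pr} from the ocean model is formal. For the time-dependent layer with analytic data, see Wang and Wang \cite{WW}. The recent paper \cite{DGe} still lists recirculating nonlinear western layers among the difficult problems of the subject.

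Desjardins and Grenier \cite{DG} justified the linear Munk layer under a smallness condition. In the present scaling it amounts to the smallness of
$$R=\lambda_0/\eps,$$
the Reynolds number of the layer. The studies of rough coasts \cite{BGV,LR} also have $R$ bounded, and the model in \cite{DSR} is linear. Equation \eqref{pr} belongs to the regime $R\sim\eps^{-1}$.

For the classical Prandtl equation, Iyer and Masmoudi \cite{IMrev} constructed solutions with one reversal curve near Falkner--Skan profiles. Dalibard, Marbach and Rax \cite{DMR} analysed forward-backward problems and the orthogonality conditions which they impose on lateral data. Steady Prandtl expansions have been justified by G\'erard-Varet and Maekawa \cite{GVM}, Guo and Iyer \cite{GI}, Gao and Zhang \cite{GZ}, Iyer and Masmoudi \cite{IM}, and Chen, Wu and Zhang \cite{CWZ}, among others. These five works all use the positivity of the tangential velocity.

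\subsection{Main results}

From now on a prime stands for $\p_\xi$. We write $X^s_\gamma$ for the Hilbert space of functions $\phi$ such that $e^{\gamma\xi}\p_y^i\p_\xi^l\phi\in L^2(\R_+\times\T)$ for $i\le s$ and $l\le3$. The space $Y^s_\gamma$ is defined in the same way with $l=0$. When $\gamma$ is omitted, it equals $2/5$.

\begin{theo}[Existence]\label{exist}
Let $\psi^0,\nu\in C^\infty(\T)$ with $\nu\ge1$, and let $s\ge3$ be an integer. There are $\lambda_*,C>0$ such that, for $0<\lambda_0\le\lambda_*$, problem \eqref{pr} has a solution
\begin{equation}\label{ansatz}
\psi=\psi^0(y)\big(1+\theta(\nu(y)^{-2/3}\xi,y)\big),\qquad\|\theta-\theta_M\|_{X^s}\le C\lambda_0 .
\end{equation}
For every $y$, the function $\theta'(\cdot,y)$ has infinitely many zeros. They are simple, and consecutive zeros are at distance $L+O(\lambda_0)$. Moreover, $\theta$ is the only solution of the reduced equation \eqref{red} with $\|\theta-\theta_M\|_{X^s}\le1$.
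\end{theo}

\begin{theo}[Validity]\label{valid}
Let $f\in C^\infty(\overline\Omega)$, and assume that $\psi^0=\psi^S|_{x=0}$ does not vanish. There are $\lambda_*,R_*,C>0$, depending only on $f$, such that if
$$0<R_*\eps\le\lambda_0\le\lambda_*,$$
then \eqref{qg} has a smooth solution
\begin{equation}\label{expansion}
\psi^\eps=\psi^S(x,y)+\psi^0(y)\,\theta\Big(\frac x\eps,y\Big)+r^\eps,\qquad\|r^\eps\|_{L^\infty}+\eps\|\nabla r^\eps\|_{L^\infty}\le C\eps,
\end{equation}
where $\theta$ is given by Theorem \ref{exist} with $\nu\equiv1$. At every latitude, $\p_x\psi^\eps$ changes sign at least $C^{-1}\log(1/\eps)$ times. No other solution lies within distance $\eps^M$ of $\psi^\eps$ in $H^4(\Omega)$, where $M$ is an absolute constant.
\end{theo}

\begin{rmk}
\begin{itemize}
\item One may fix $\lambda_0$ and let $\eps\to0$ in Theorem \ref{valid}, which therefore justifies \eqref{pr}. The theorem also justifies the linear Munk layer in the whole range $\eps\ll\lambda_0\ll1$.
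\item No analyticity is assumed and no force is added. There is no sign condition on $(\psi^0)'$, and in Theorem \ref{exist} there is none on $\psi^0$.
\item We do not treat large $\lambda_0$. Nor do we prove validity when $\psi^0$ vanishes: near such a latitude the local Reynolds number $R|\psi^0|$ takes intermediate values, which Proposition \ref{os} does not cover.
\end{itemize}
\end{rmk}

Both proofs start from the equation $V''+V'+V=0$ satisfied by $V=\theta_M'$. It implies
\begin{equation}\label{magic}
(\p_\xi+1)(V\phi'-V'\phi)=VG,\qquad \phi-\phi'''=G-G',\qquad\text{where }G=\phi''+\phi'+\phi .
\end{equation}
In the unknown $G$, transport is thus antisymmetric and diffusion is coercive, whatever the sign of $V$. This unknown plays the part of the von Mises and Crocco type unknowns of \cite{OS,MW,IMrev}, but it requires no division by $V$ or $V'$. It leads to Theorem \ref{exist} in section \ref{s2}.

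Theorem \ref{valid} needs a uniform bound for an Orr--Sommerfeld operator with an unbounded number of critical layers, which we prove in section \ref{s3}. \textit{The main difficulty is the tail of the layer, where the local Reynolds number passes through every value, so that no asymptotic method applies.} There we construct an exact nonlocal substitute for \eqref{magic}. Section \ref{s4} restores the dependence on $y$ and solves \eqref{qg}.

\subsection{Physical meaning of the results}

Equation \eqref{qg} is the steady homogeneous model on the $\beta$-plane, with a flat bottom and no bottom friction. With $Re=\eps^{-3}$, the coefficient of advection is $\lambda_0Re^{-2/3}$. In this scaling inertia, rotation and friction all act within a layer of width $Re^{-1/3}$; see \cite{DP}. The zeros of $\theta'$ separate the boundary current from its countercurrents. A latitude where $\psi^0=0$ is a streamline, so Theorem \ref{exist} describes the western layer of a complete gyre, including the part where fluid returns to the interior. Theorem \ref{valid} says nothing about stability in time. Numerically, Munk's layer is unstable to travelling waves for large $R$ \cite{IY}, and what we exclude is \emph{stationary} neutral waves.

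\section{Reformulation of the equation and construction of the layer}\label{s2}

Set $g=\lambda_0\nu^{-1/3}\psi^0$, $\kappa=\lambda_0\nu^{-1/3}\p_y\psi^0$ and $\kappa_1=\kappa-\frac23g\,\p_y\nu/\nu$. These functions of $y$ are $O(\lambda_0)$, as are their derivatives. Define
$$\Pc_V\phi=g(V\phi'_y-V'\phi_y)+\phi-\phi'''.$$
By the chain rule, the function \eqref{ansatz} solves \eqref{pr} if $\theta$ decays and
\begin{equation}\label{red}
\Pc_{\theta'}\theta-\kappa\theta''=\kappa\theta\theta''-\kappa_1(\theta')^2,\qquad\theta|_{\xi=0}=-1,\quad\theta'|_{\xi=0}=0 .
\end{equation}
We say that $\phi$ is \emph{clamped} if $\phi=\phi'=0$ at $\xi=0$.

\begin{defi}
A real function $V$ on $\R_+$ is a $\delta$-profile if $V(0)=0$, $|V'(0)-1|\le\delta$ and
$$V''+m_1V'+m_0V=0\qquad\text{with }\|m_i-1\|_{W^{1,\infty}(\R_+)}\le\delta .$$
For a function of $(\xi,y)$ we require this for every $y$, and also $|\p_ym_i|+|\p_ym_i'|\le\delta$.
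\end{defi}

The number $\delta$ will always be small. Writing $V'+(\frac12+ih)V=\rho e^{i\vartheta}$, we find
\begin{equation}\label{polar}
V=\frac\rho h\sin\vartheta,\qquad \frac{\rho'}\rho+i\vartheta'=-\frac12+ih+O(\delta)\quad\text{in }W^{1,\infty}(\R_+).
\end{equation}
Hence the zeros of $V$ are simple, with spacing $L+O(\delta)$. Also $|V^{(l)}|\le C\rho$ for $l\le3$, and $C^{-1}e^{-0.52\xi}\le\rho\le Ce^{-0.48\xi}$.

Let $\mathcal E$ be the set of $\bar\theta$ such that $\bar\theta-\theta_M$ is clamped, $\|\bar\theta-\theta_M\|_{X^s}\le1$, and $\bar\theta'$ is a $\delta$-profile. It contains $\theta_M$, and it is closed in $X^0$ by weak compactness.

\begin{lemma}\label{lin}
Let $\delta$ and $\lambda_0$ be small enough. Let $V=\bar\theta'$ with $\bar\theta\in\mathcal E$, let $0\le\gamma\le2/5$, and let $0\le r\le s$. For $F\in Y^r_\gamma$, the equation $\Pc_V\phi=F$ has a unique clamped solution in $X^0_\gamma$, and $\|\phi\|_{X^r_\gamma}\le C\|F\|_{Y^r_\gamma}$.
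\end{lemma}

\begin{proof}
\textbf{Coercivity.} For a clamped $\phi$, put
$$G=\phi''+m_1\phi'+m_0\phi,\qquad\Mc\phi=(m_1-\p_\xi)(e^{2\gamma\xi}G).$$
The map $\phi\mapsto e^{\gamma\xi}G$ is an isomorphism from the clamped subspace of $X^0_\gamma$ onto $L^2_yH^1_\xi$. For $m_0=m_1=1$ this holds because $\phi=\theta_M'*G$ and $\gamma<1/2$, and the general case is a small perturbation.

Let $\phi\in X^1_\gamma$. As in \eqref{magic},
$$(\p_\xi+m_1)(V\phi_y'-V'\phi_y)=V(G_y-\phi'\p_ym_1-\phi\,\p_ym_0).$$
Integrating by parts in $\xi$ and then in $y$, we see that the transport term contributes $O(\lambda_0)\|\phi\|^2_{X^0_\gamma}$ to $\iint\Pc_V\phi\,\Mc\phi$. Up to $O(\delta)\|\phi\|^2_{X^0_\gamma}$, the other terms contribute
$$\iint e^{2\gamma\xi}(G-G')\big((1-2\gamma)G-G'\big)=\iint e^{2\gamma\xi}\big(G'^2+(1-2\gamma^2)G^2\big)+(1-\gamma)\int_\T G^2|_{\xi=0}.$$
Therefore
\begin{equation}\label{coerc}
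\iint\Pc_V\phi\,\Mc\phi\ge c\|\phi\|^2_{X^0_\gamma},\qquad\|\phi\|_{X^0_\gamma}\le C\|\Pc_V\phi\|_{Y^0_\gamma}.
\end{equation}
By mollification in $y$ and Friedrichs' lemma, the second inequality holds for every clamped $\phi\in X^0_\gamma$ with $\Pc_V\phi\in Y^0_\gamma$. This gives uniqueness.

\textbf{Existence.} For clamped $\chi\in X^1_\gamma$, the same integrations by parts extend $\phi\mapsto\iint\Pc_V\phi\,\Mc\chi$ continuously to clamped $\phi\in X^0_\gamma$. By \eqref{coerc} and Lions' variant of the Lax--Milgram lemma, some such $\phi$ satisfies $\iint\Pc_V\phi\,\Mc\chi=\iint F\,\Mc\chi$ for all these $\chi$. Every test function is of the form $\Mc\chi$: solve for $G$ starting from $\xi=\infty$, then for $\chi$ starting from $\xi=0$. Thus $\Pc_V\phi=F$.

\textbf{Regularity.} Let $J$ be the Fourier multiplier in $y$ with symbol $J(n)=\min(\jb n,N)^r$, where $\jb n=(1+n^2)^{1/2}$. Distinguishing whether or not $|n-m|\le|m|/2$, we get, uniformly in $N$,
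$$|J(n)-J(m)|\,|m|\le C\big(\jb{n-m}+\jb{n-m}^s\jb m^{1-s}\big)J(m).$$
By Young's inequality, $\|[J,a]\p_y\phi\|_{L^2(\T)}\le C\|a\|_{H^s(\T)}\|J\phi\|_{L^2(\T)}$. We use this with $a=gV$ and $a=gV'$, and apply \eqref{coerc} to $J\phi$. The commutators carry a factor $\lambda_0$ and are absorbed. It remains to let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Fix $\delta$. Given $\bar\theta\in\mathcal E$, define $\theta$ by
\begin{equation}\label{iter}
\Pc_{\bar\theta'}\theta-\kappa\theta''=\kappa\bar\theta\bar\theta''-\kappa_1(\bar\theta')^2,\qquad\theta-\theta_M\text{ clamped}.
\end{equation}
Since $\Pc_{\bar\theta'}\theta_M=0$, Lemma \ref{lin} and a Neumann series give a unique solution, and $\|\theta-\theta_M\|_{X^s}\le C\lambda_0$. We claim that $W=\theta'$ is a $C\lambda_0$-profile.

Write \eqref{iter} as $\theta'''+\kappa\theta''-\theta=S$, where $S$ is quadratic in $(\theta,\bar\theta)$. Sobolev's inequality and the relation $\bar\theta'''=-m_1\bar\theta''-m_0\bar\theta'$ give
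\begin{equation}\label{fast}
|\p_y^i\p_\xi^lS|\le C\lambda_0e^{-4\xi/5}\qquad(i,l\le1).
\end{equation}
Factor $p^3+\kappa p^2-1=(p-c_2)(p^2+c_1p+c_0)$, with $c_i=1+O(\lambda_0)$ in $C^1(\T)$. Then
$$E:=\theta''+c_1\theta'+c_0\theta=-\int_\xi^\infty e^{c_2(\xi-z)}S(z,y)\,dz ,$$
so $E'$ also obeys \eqref{fast}. Now $W''+c_1W'+c_0W=E'$, with $W(0)=0$ and $W'(0)=1+O(\lambda_0)$. The source decays faster than all homogeneous solutions. If $A$ is the matrix of this equation, Duhamel's formula gives
$$Z:=(W,W')=e^{\xi A}\big((0,1)+O(\lambda_0)\big),\qquad\text{so that}\quad|Z|\ge ce^{-0.52\xi}.$$
We also have $|\p_y^i\p_\xi^lZ|\le Ce^{-2\xi/5}$ for $i,l\le1$. Put
$$(\tilde m_0,\tilde m_1)=(c_0,c_1)-E'Z/|Z|^2 .$$
Then $W''+\tilde m_1W'+\tilde m_0W=0$. For $i,l\le1$, the derivative $\p_y^i\p_\xi^l(E'Z/|Z|^2)$ is bounded by $C\lambda_0e^{-8\xi/5}e^{1.56\xi}\le C\lambda_0$. This proves the claim.

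Thus $\bar\theta\mapsto\theta$ maps $\mathcal E$ into itself for small $\lambda_0$. No $y$-derivative falls on $\bar\theta$ in \eqref{iter}. Hence, by \eqref{coerc}, this map is $C\lambda_0$-Lipschitz for the norm of $X^0$, and it has a fixed point $\theta$. The statement on zeros follows from \eqref{polar}. If $\tilde\theta$ is another solution of \eqref{red} with $\|\tilde\theta-\theta_M\|_{X^s}\le1$, then $\|\Pc_{\theta'}(\theta-\tilde\theta)\|_{Y^0}\le C\lambda_0\|\theta-\tilde\theta\|_{X^0}$, so $\tilde\theta=\theta$.
\end{proof}

Differentiating \eqref{red} in $\xi$ gives further normal derivatives, with the same weight, at the cost of one $y$-derivative each. The same is true in Lemma \ref{lin} when $F$ is regular in $\xi$.

\section{A priori bounds for the Orr--Sommerfeld problem}\label{s3}

In this section functions depend on $\xi$ alone, and $\|\cdot\|$ is the $L^2$ norm. Given a profile $V$ and real numbers $k,\alpha$, we study
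$$\OS\,\phi:=ik(V\omega-V''\phi)+\phi'-\omega''+\alpha^2\omega=F,\qquad\omega=\phi''-\alpha^2\phi .$$
The constant coefficient part of $\OS$ is $-D(\p_\xi)$, where $D(p)=(p^2-\alpha^2)^2-p$. For $0<x<1/2$ and $r=\alpha^2+t^2-x^2$,
\begin{equation}\label{gap}
\Re D(-x+it)=r^2-4x^2t^2+x\ge(r-2x^2)^2+x-8x^4>0 .
\end{equation}
We use the notation
$$K=1+|k|\rho,\qquad\mu=|\alpha|+K^{1/3},\qquad U=V/\rho,\qquad\nabla_\alpha\phi=(\phi',\jb\alpha\phi).$$
We put $\beta=|k|^{1/6}$ if $|\alpha|\le1$, and $\beta=0$ otherwise. For a weight $w>0$, let
\begin{multline*}
\tn\phi_w=\|w\omega''\|+\|w\mu\omega'\|+\|w\mu^2\omega\|\\
+\|w\mu^2\jb\alpha\nabla_\alpha\phi\|+\|wK^{5/6}\nabla_\alpha\phi\|+\|wK^{5/6}U\omega\| .
\end{multline*}
Note that
\begin{equation}\label{ctrl}
\|w\mu^i\jb\alpha^{4-i-l}\phi^{(l)}\|\le C\tn\phi_w\qquad(0\le i\le2,\ i+l\le4).
\end{equation}

\begin{propo}\label{os}
There are absolute constants $\delta_0,R_0,C>0$ with the following property. Let $V$ be a $\delta_0$-profile, $|k|\ge R_0|\alpha|$ and $w=e^{\xi/8}$. Then $\OS$ is an isomorphism from the clamped subspace of $w^{-1}H^4(\R_+)$ onto $w^{-1}L^2(\R_+)$, and
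$$\tn\phi_w\le C\Big(\|wF\|+\beta\Big|\int_0^\infty F\Big|\Big).$$
\end{propo}

By conjugation we may assume $k,\alpha\ge0$. We first prove the bound up to a remainder, with multipliers of the kind used in \cite{GVM,CLWZ}. We then remove the remainder by compactness, in the spirit of the limiting absorption principle of \cite{WZZ}.

\subsection{Energy bounds}

\begin{lemma}\label{energy}
Let $|w'|\le2w$, and let $\phi\in H^4(\R_+)$ be clamped, with bounded support. Then, for all $k,\alpha\ge0$,
$$\tn\phi_w\le C\mathcal R,\qquad\mathcal R:=\|wF\|+\|wK^{5/6}\phi\|+(w\mu^{3/2}|\omega|)(0).$$
\end{lemma}

\begin{proof}
Call a quantity \emph{small} if, for every $\eta>0$, it is at most $\eta\tn\phi_w+C_\eta\mathcal R$. If $a$ is small and $b^2\le Ca(\tn\phi_w+\mathcal R)$, then $b$ is small. It suffices to show that each term of $\tn\phi_w$ is small.

By interpolation, $\|w\phi'\|$, $\|w\omega\|$ and $\|w\mu\omega\|$ are small. Let $W=wK^{5/6}$, and let $I$ run over the intervals $[n,n+1]$. Then $S=(\sum_I\|W\phi\|^2_{L^\infty(I)})^{1/2}$ is small, since $S^2\le C\mathcal R\tn\phi_w$. Write the equation as
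\begin{equation}\label{airy}
iKU\omega-\omega''+\alpha^2\omega=F_1+iKA\phi,\qquad F_1=F-\phi'+iU\omega,\quad A=kV''/K .
\end{equation}
Here $\|wF_1\|$ is small, and $A$ is real with $|A|+|A'|\le C$. Put $d=K^{-1/3}$ and $\zeta=U/(U^2+d^2)$. By \eqref{polar},
\begin{equation}\label{zeta}
|\zeta|\le d^{-1},\qquad|\zeta'|\le Cd^{-2},\qquad\int_I\frac{d}{U^2+d^2}\le C .
\end{equation}

\textbf{Step 1.} Multiply \eqref{airy} by $w^2\mu^2\bar\omega$ and take the real part. In the last term, use $\Im\int B\phi\bar\omega=-\Im\int B'\phi\bar\phi'$, valid for real $B$. This gives
\begin{multline*}
\|w\mu\omega'\|^2+\|w\mu\alpha\omega\|^2\le C(\|wF_1\|+\|w\mu\omega\|)\tn\phi_w\\
+(w^2\mu^2|\omega\omega'|)(0)+C\int w^2\mu^2K|\phi\phi'| .
\end{multline*}
The trace inequality gives $(w\mu^{1/2}|\omega'|)(0)\le C\tn\phi_w$, and $\mu^2K^{1/6}\le C(K^{5/6}+\alpha\mu^2)$. So the last two terms are at most $C\mathcal R\tn\phi_w$, and both norms on the left are small.

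\textbf{Step 2.} Multiply \eqref{airy} by $w^2K^{1/3}\zeta\bar\omega$ and take the imaginary part. There is no boundary term because $\zeta(0)=0$. By \eqref{zeta}, $\|wK^{2/3}\zeta\phi\|\le CS$, and
$$\int w^2K^{4/3}\frac{U^2|\omega|^2}{U^2+d^2}\le C(\|wF_1\|+\|w\mu\omega'\|+S)\tn\phi_w .$$
Again by \eqref{zeta},
$$\int w^2K^{4/3}\frac{d^2|\omega|^2}{U^2+d^2}\le C\sum_I\|wK^{1/2}\omega\|^2_{L^\infty(I)}\le C(\|w\mu\omega'\|+\|w\mu\omega\|)\tn\phi_w .$$
Together with Step 1, this shows that $\|w\mu^2\omega\|$ is small.

\textbf{Step 3.} Multiply \eqref{airy} by $-w^2\bar\omega''$, take the real part, and integrate by parts in the two terms containing $K$. Since $U(0)=\phi(0)=0$,
$$\|w\omega''\|^2\le(\|wF_1\|+\|w\mu^2\omega\|)\|w\omega''\|+C\int w^2K(|\omega|+|\phi|+|\phi'|)|\omega'| .$$
The integral is at most $C\|w\mu\omega'\|\tn\phi_w$. Hence $\|w\omega''\|$ is small, and by \eqref{airy} so is $\|WU\omega\|$.

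\textbf{Step 4.} By \eqref{airy}, $\omega=\zeta A\phi+\omega_1$, with
$$\omega_1=\frac{d^2\omega}{U^2+d^2}+\frac{\zeta}{iK}(F_1+\omega''-\alpha^2\omega).$$
By \eqref{zeta} and the Cauchy--Schwarz inequality, $\sum_I\|W\omega_1\|^2_{L^1(I)}\le C(\tn\phi_w+\mathcal R)^2$. Within distance $2$ of a zero $z$ of $U$, the function $\zeta$ differs by $O(1)$ from
$$\frac{U'(z)(\xi-z)}{U'(z)^2(\xi-z)^2+d(z)^2},$$
which is odd about $z$. So $|\int\zeta H|\le C\|H\|_{H^1}$ whenever $H(0)=0$ and $H$ is supported in an interval of length $1$. A partition of unity then gives $|\int\zeta AW^2|\phi|^2|\le CS\tn\phi_w$. Multiplying $\phi''-\alpha^2\phi=\omega$ by $W^2\bar\phi$, we obtain
$$\|W\nabla_\alpha\phi\|^2\le C(\mathcal R+S)(\tn\phi_w+\mathcal R),$$
so $\|W\nabla_\alpha\phi\|$ is small. Multiplying instead by $w^2\mu^4\jb\alpha^2\bar\phi$, we obtain
$$\|w\mu^2\jb\alpha\nabla_\alpha\phi\|\le C\|w\mu^2\omega\|+C\|w\mu^2\jb\alpha\phi\| .$$
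The last term is absorbed if $\alpha$ is large, and is at most $C\mathcal R$ otherwise.
\end{proof}

\subsection{The limit equations}

In this paragraph, $V=h^{-1}e^{-\xi/2}\sin(h\xi+\vartheta_0)$. We define $a,b>0$ by
$$(a+ib)^2=\alpha^2-\tfrac12+ih,\qquad\text{so that}\quad a\ge\tfrac12,\quad b=\frac h{2a}\le h .$$

\begin{lemma}[Viscous limits]\label{visc}
Let $k,\alpha\ge0$ and $\OS\,\vphi=0$. Then $\vphi=0$ in each of the following cases:
\begin{itemize}
\item[(a)] the equation holds on $\R_+$, $\vartheta_0=\alpha=0$, and $\vphi\in H^4$ is clamped;
\item[(b)] the equation holds on $\R$, $e^{\xi/4}\vphi\in H^4(\R)$ and $k\vphi\in H^2(\R)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) One integration gives $ik(V\vphi'-V'\vphi)+G-G'=0$, with $G=\vphi''+\vphi'+\vphi$. Multiplying by $\bar G-\bar G'$ and using \eqref{magic}, we get $ik\int V|G|^2+\|G-G'\|^2=0$. Thus $G'=G$, so $G=0$ and $\vphi=0$.

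(b) If $k=0$, this follows from \eqref{gap}. Let $k>0$, and put $n_\pm(t)=t^2+(a\mp ib)^2$. For some $c_0\in\mathbb C$,
\begin{equation}\label{shift}
e^{\xi/2}(V\omega-V''\vphi)=c_0e^{ih\xi}n_+(-i\p_\xi)\vphi+\bar c_0e^{-ih\xi}n_-(-i\p_\xi)\vphi .
\end{equation}
Define
\begin{gather*}
\sigma(t)=\int_{-b}^b\frac{a\,ds}{a^2+(t-s)^2},\qquad\Theta(t)=\sum_{l\ge1}(-1)^{l-1}\big(\sigma(t-lh)-\sigma(t+lh)\big),\\
\mathsf m=(n_+n_-)^{1/2}e^{-i\Theta},
\end{gather*}
where the root is positive on $\R$. These functions are holomorphic for $|\Im t|<a$, and $|\mathsf m|\le C(1+|t|^2)$ for $|\Im t|\le1/4$. For real $t$,
\begin{equation}\label{rec}
n_\pm=|n_\pm|e^{\mp i\sigma},\qquad\Theta(t)+\Theta(t+h)=\sigma(t)-\sigma(t+h),
\end{equation}
and consequently
\begin{equation}\label{sym}
n_+(t)\,\overline{\mathsf m(t+h)}=n_+(t+h)\,\mathsf m(t).
\end{equation}
Let $\Phi=\mathsf m(-i\p_\xi)\vphi\in L^2$. By Plancherel's formula, the integral of \eqref{shift} against $\bar\Phi$ is
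$$\int c_0n_+(t)\overline{\mathsf m(t+h)}\,\hat\vphi(t)\overline{\hat\vphi(t+h)}\,dt+\int\bar c_0n_-(t+h)\overline{\mathsf m(t)}\,\hat\vphi(t+h)\overline{\hat\vphi(t)}\,dt .$$
By \eqref{sym} the two terms are conjugate, so this number is real.

By the Paley--Wiener theorem, $e^{\xi/4}\Phi\in L^2$, with Fourier transform $(\mathsf m\hat\vphi)(t+i/4)$. Multiply the equation by $e^{\xi/2}\bar\Phi$ and take the real part. The term containing $k$ disappears, and
$$\int\Re\Big[D(it-\tfrac14)\,\overline{\mathsf m(t+\tfrac i4)}\Big]\,|\hat\vphi(t+\tfrac i4)|^2\,dt=0 .$$
The next lemma concludes the proof.
\end{proof}

\begin{lemma}\label{phase}
For all $\alpha\ge0$ and $t\in\R$, we have $\Re\big[D(it-\frac14)\,\overline{\mathsf m(t+\frac i4)}\big]>0$.
\end{lemma}

\begin{proof}
Let $r=\alpha^2+t^2-\frac1{16}$. Then
\begin{align*}
D&:=D(it-\tfrac14)=r^2-\tfrac{t^2}4+\tfrac14+it(r-1),\\
Q&:=(n_+n_-)(t+\tfrac i4)=r^2-r-\tfrac{t^2}4+1+it(r-\tfrac12).
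\end{align*}
Since $t^2\le r+\frac1{16}$,
\begin{equation}\label{re}
\Re D\ge(r-\tfrac18)^2+\tfrac7{32},\qquad\Re Q\ge(r-\tfrac58)^2+\tfrac{19}{32},\qquad\Re D-\Re Q=r-\tfrac34 .
\end{equation}
We must show that $|\Xi+\Theta_1|<\pi/2$, where
$$\Xi=\arg D-\tfrac12\arg Q,\qquad\Theta_1(t)=\Re\Theta(t+\tfrac i4).$$
Both functions are odd, so we take $t\ge0$. Below, $\sum_c$ is the sum over $c=a\pm\frac14$. We have
$$\sigma_1(t):=\Re\sigma(t+\tfrac i4)=(P*\mathbf 1_{[-b,b]})(t),\qquad P(s)=\frac12\sum_c\frac c{c^2+s^2}.$$
Thus $\sigma_1$ is even, positive, and decreasing on $\R_+$. It equals $\frac12\arg(n_-/n_+)(t+\frac i4)$, so for $r>1/2$,
\begin{equation}\label{sig}
\sigma_1(t)=\frac12\Big(\arctan\frac{t/2+h}{r-1/2}-\arctan\frac{t/2-h}{r-1/2}\Big)\le\arctan\frac h{r-1/2}.
\end{equation}
In particular $\sigma_1(2h)\le16h/39<0.36$. We shall prove the bounds in the following table.
$$\begin{array}{cl|l|l}
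\text{(i)}&r\le1&\Xi\le0&\Theta_1<\pi/2\\
\text{(ii)}&r\ge1&\Xi\le\pi/3-\sigma_1(t)&\Theta_1\le\sigma_1(t)+1/2\\
\text{(iii)}&t\le h&\Xi>-\pi/2&\Theta_1\ge0\\
\text{(iv)}&t\ge h&\Xi\ge-2/3&\Theta_1\ge-\sigma_1(2h)-1/2
\end{array}$$
They imply the lemma, since $\frac\pi3+\frac12<\frac\pi2$ and $\frac23+0.36+\frac12<\frac\pi2$.

\textbf{Bounds on $\Xi$.} Considering in turn $r\le\frac12$, $\frac12\le r\le1$ and $r\ge1$, we see from \eqref{re} that $\arg D\le\arg Q$. Hence $\Xi\le\frac12\arg D$, which gives (i).

For $r\ge1$ we have $\Re D\ge\frac34r^2$ and $t\le1.04r$. By concavity of $\arctan$,
$$\Xi\le\arctan\frac{t(r-1)}{2\Re D}\le\arctan\frac{\sqrt3(r-1)}{r+1}=\frac\pi3-\arctan\frac h{r-1/2}.$$
With \eqref{sig}, this gives (ii).

Next, $\Re(D\bar Q)=\Re D\,\Re Q+t^2(r-1)(r-\frac12)\ge\frac{133}{1024}-\frac{17}{256}>0$. Since $2\Xi=\arg D+\arg(D\bar Q)$, we get (iii).

If $t\ge h$, then $r\ge\frac{11}{16}$. For $\frac{11}{16}\le r\le1$, both real parts are at least $\frac{137}{256}$, so
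$$-\Xi\le\tfrac{256}{137}\,(r+\tfrac1{16})^{1/2}\,(\tfrac34-\tfrac r2).$$
The right-hand side decreases on this interval and is less than $0.66$ at $r=\frac{11}{16}$. For $r\ge1$ we have $\Re Q\ge r^2/2$, so $-\Xi\le\frac12\arg Q\le\frac12\arctan2.08<\frac23$. This gives (iv).

\textbf{Bounds (ii) and (iv) on $\Theta_1$.} Write
$$\Theta_1(t)=\sigma_1(t)-2\sum_{l\ge1}(-1)^{l-1}\sigma_1(t+lh)-\Pi(t),\qquad\Pi(t)=\sum_{l\in\mathbb Z}(-1)^l\sigma_1(t+lh).$$
The first alternating sum lies between $0$ and $\sigma_1(t+h)$. So it suffices to show that $|\Pi|\le1/2$. The Fourier series of $\Pi$ is
$$\Pi(t)=\sum_c\ \sum_{n\ge1\text{ odd}}\frac{2\sin(nLb)}n\,e^{-nLc}\cos(nLt),\qquad\text{whence}\quad|\Pi|\le\sum_c\frac{\sin(Lb)}{\sinh(Lc)}.$$
Let $x=a-\frac12$. Then $\sin(Lb)\le\pi-Lb=2\pi x/(1+2x)$, and
$$\sum_c\frac1{\sinh(Lc)}\le e^{-Lx}\Big(\frac1{\sinh(L/4)}+\frac1{\sinh(3L/4)}\Big)\le1.1\,e^{-Lx},$$
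because $\sinh(L/4)>1.036$ and $\sinh(3L/4)>7.56$. By convexity, $e^{Lx}\ge2(1-\log2+Lx)\ge0.6+7.2x$. Hence $(1+2x)e^{Lx}\ge0.6+8.4x+14.4x^2\ge14x$, and $|\Pi|\le2.2\pi/14<1/2$.

\textbf{Bounds (i) and (iii) on $\Theta_1$.} We have $\Theta_1=P*\chi$, where $\chi$ is odd and, on $\R_+$,
$$\chi=\sum_{l\ge1}(-1)^{l-1}\mathbf 1_{[lh-b,lh+b]}=\mathbf 1_{[h-b,h+b_0]}+\sum_{l\ge2}(-1)^{l-1}\mathbf 1_{[lh-b_0,lh+b_0]},$$
with $b_0=\min(b,h-b)$. If $r\le1$, then $t\le2h$. The terms $l\ge2$ then contribute to $P*\chi(t)$ an alternating series whose terms decrease in modulus, and its sum is at most $0$. For the same reason, the contribution of $\R_-$ is negative. Since $b+b_0\le h$,
$$\Theta_1(t)<\int_{-h/2}^{h/2}P=\sum_c\arctan\frac h{2c}\le\arctan\sqrt3+\arctan\frac1{\sqrt3}=\frac\pi2 .$$

Finally, $\Theta_1(t)=\frac\pi2\sum_cH(t,c)$, where $H$ is the bounded harmonic extension of $\chi$ to the upper half-plane. We have $H(0,\cdot)=0$, and $\chi\ge0$ on $(0,h)$. The telescoping that gave \eqref{rec} shows that $H(h,\cdot)=H_0(0,\cdot)-H_0(h,\cdot)\ge0$, where $H_0$ is the harmonic extension of $\mathbf 1_{[-b,b]}$. By the maximum principle, $H\ge0$ on $(0,h)\times\R_+$.
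\end{proof}

The next lemma concerns Rayleigh's equation, with the classical viscous rule for crossing critical layers \cite{Lin}.

\begin{lemma}[Inviscid limits]\label{ray}
Let $\vphi\in H^1_{\rm loc}$ satisfy $|\vphi|\le C\max(1,e^{5\xi/12})$ and
\begin{equation}\label{rayeq}
\vphi''-\alpha^2\vphi=V''\vphi\,(V-i0)^{-1}.
\end{equation}
If this holds on $\R$, then $\vphi=0$. If it holds on $\R_+$, with $\vartheta_0=0$ and $\vphi(0)=0$, then $\vphi=cV$ with $c\alpha=0$.
\end{lemma}

\begin{proof}
The coefficient $V''/V$ is meromorphic and $L$-periodic. Its only poles are simple, at the real zeros $z_l=z_0+lL$ of $V$, and it tends to $-\frac12\pm ih$ as $\Im\xi\to\pm\infty$. In either half-plane, translation by $L$ acts on the solutions of $\vphi''=(\alpha^2+V''/V)\vphi$ with determinant $1$. Its trace can be computed on any horizontal line. Sending this line to infinity gives
$$\tau_\pm=2\cosh L(a\pm ib),\qquad|\tau_\pm|\ge2\sinh(L/2)>5.9 .$$

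By the Frobenius expansion, solutions are continuous up to $z_l$, and those which vanish at $z_l$ are holomorphic there. Continue $\vphi$ from the left of $z_l$ through the half-plane in which $\Im V<0$ near $z_l$. Its boundary value solves \eqref{rayeq} near $z_l$. The difference with $\vphi$ is a continuous solution which vanishes on the left. It is therefore smooth on the right, and its derivative cannot jump at $z_l$, so it is zero. Hence $\vphi|_{[z_{l-1},z_{l+1}]}$ is the boundary value of a solution in one half-plane, and the Cayley--Hamilton theorem gives
$$\vphi(z_{l+1})+\vphi(z_{l-1})=\tau_\pm\vphi(z_l).$$
Let $S=\sup_l|\vphi(z_l)|/\cosh(5lL/12)$, which is finite. Then $5.9S\le2\cosh(5L/12)S\le4.8S$, so $S=0$.

It follows that $q=\vphi/V$ is smooth, with $(V^2q')'=\alpha^2V^2q$. Integration against $\bar q$ between consecutive zeros shows that $q$ is constant and $\alpha q=0$. On $\R$ the constant is zero, because $V$ is unbounded at $-\infty$.
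\end{proof}

The last fact is known from the theory of Couette flow (see \cite{CLWZ}). We include a short proof.

\begin{lemma}[Wall limit]\label{wall}
Let $k,\alpha\ge0$ be not both zero, and let $\varpi\in H^2(\R_+)$ solve $\varpi''=(ikz+\alpha^2)\varpi$. If $\int_0^\infty e^{-\alpha z}\varpi\,dz=0$, then $\varpi=0$.
\end{lemma}

\begin{proof}
The case $k=0$ is clear, so by scaling let $k=1$. A nonzero solution is a multiple of $\mathrm{Ai}(\zeta)$, where $\zeta=e^{i\pi/6}z+e^{-i\pi/3}\alpha^2$. Let $q=-\varpi'/\varpi$. From
$$q|\varpi|^2=\int_z^\infty|\varpi'|^2+(is+\alpha^2)|\varpi|^2\,ds$$
we get $\Re q>0$ and $\Im q>0$. Let $-a_n<0$ be the zeros of $\mathrm{Ai}$. Hadamard's factorisation gives $q'=e^{i\pi/3}\sum_n(\zeta+a_n)^{-2}$. Since $-\pi/3<\arg(\zeta+a_n)<\pi/6$, the function $\Im q$ is increasing. In the variable $\tau=\int_0^z\Im q$,
$$\Im\int_0^\infty e^{-\alpha z}\frac{\varpi(z)}{\varpi(0)}\,dz=-\int_0^\infty\frac{\exp(-\alpha z-\int_0^z\Re q)}{\Im q}\,\sin\tau\,d\tau .$$
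This is negative, because the factor of $\sin\tau$ is positive and decreasing.
\end{proof}

\subsection{Proof of Proposition \ref{os}}

We claim that, for $\delta_0$ small and $R_0$ large,
\begin{equation}\label{claim}
\sup_{\R_+}wK^{5/6}|\phi|+(w\mu^{3/2}|\omega|)(0)\le C\Big(\|wF\|+w(0)\beta\Big|\int F\Big|\Big)
\end{equation}
for all weights with $\frac1{16}\le w'/w\le\frac3{16}$ and all $\phi$ as in Lemma \ref{energy}.

The claim implies the proposition. Apply it with $w=e^{\xi/8-|\xi-t|/16}$ at the point $\xi=t$, then square and integrate over $t>0$. This bounds $\|e^{\xi/8}K^{5/6}\phi\|$. The choice $w=e^{\xi/8}$ bounds the boundary term. Lemma \ref{energy} and density then give the estimate. For $k=0$ the operator is invertible, by \eqref{gap} with $x=1/8$ and the Lax--Milgram lemma. The term containing $k$ is compact, so $\OS$ has index zero and is invertible.

Suppose that \eqref{claim} fails. Then there is a sequence of data with $\delta_n\to0$, $k_n\ge n\alpha_n$ and $w_n(0)=1$, for which the left-hand side is $1$ and the bracket on the right tends to $0$. We pass to subsequences freely. Lemma \ref{energy}, with the weights $w_ne^{-|\xi-t|}$, shows that
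\begin{equation}\label{uloc}
\text{the terms of $\tn{\phi_n}_{w_n}$, restricted to unit intervals, are uniformly bounded.}
\end{equation}

\textbf{Step 1: limits at unit scale.} In this step assume that $\alpha_n\to\alpha<\infty$. Let $t_n\equiv0$ or $t_n\to\infty$, and put
$$\vphi_n=(w_nK_n^{5/6})(t_n)\,\phi_n(t_n+\cdot),\qquad\tilde V_n=\frac{V_n(t_n+\cdot)}{\rho_n(t_n)},\qquad\tilde k_n=k_n\rho_n(t_n).$$
Then $\vphi_n\to\vphi$ weakly in $H^1_{\rm loc}$ and strongly in $C^{1/4}_{\rm loc}$, on $\R_+$ or on $\R$. By \eqref{polar}, $\tilde V_n\to V=h^{-1}e^{-\xi/2}\sin(h\xi+\vartheta_0)$ in $C^2_{\rm loc}$, with $\vartheta_0=0$ if $t_n\equiv0$. Also $\tilde k_n\to k\in[0,\infty]$, and $w_n(t_n+\cdot)/w_n(t_n)$ tends to a weight $w$ of the same class.

Suppose that $k<\infty$. Then $\OS\,\vphi=0$. By \eqref{uloc} and \eqref{ctrl}, the local $H^4$ norm of $\vphi$ is $O(w^{-1})$, and its local $H^2$ norm is $O(w^{-1}(1+ke^{-\xi/2})^{-2/3})$. At $+\infty$, $\vphi$ decays and $D(\p_\xi)\vphi=O(e^{-\xi/2})$. By \eqref{gap}, $\vphi$ and its derivatives are therefore $O(e^{-\xi/3})$. At $-\infty$ we have $w^{-1}\le e^{3|\xi|/16}$. If $t_n\equiv0$, then $k_n$ is bounded, so $\alpha=0$. In both cases Lemma \ref{visc} applies, and $\vphi=0$.

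Suppose that $k=\infty$. Then $|\vphi|\le w^{-1}e^{5\xi/12}\le\max(1,e^{5\xi/12})$. Let us check \eqref{rayeq}, dropping tildes and indices. By \eqref{uloc}, $\omega=\vphi''-\alpha^2\vphi$ is $O(k^{1/6})$ in $L^2_{\rm loc}$, and
\begin{equation}\label{crit}
V\omega+\frac ik\omega''=V''\vphi+o(k^{-1/6})\quad\text{in }L^2_{\rm loc}.
\end{equation}
This gives \eqref{rayeq} in the limit, away from the zeros of $V$. Near an interior zero $z$, we use
$$\mathcal G(s)=i\int_0^\infty e^{-ist-t^3/3}\,dt .$$
It satisfies $s\mathcal G+i\mathcal G''=1$, $|\mathcal G^{(l)}|\le C\jb s^{-1-l}$ and $\mathcal G-s/\jb s^2\in L^1$. As $d\to0$, the function $d^{-1}\mathcal G(s/d)$ therefore tends to $(s-i0)^{-1}$, and it stays bounded as a functional on $C^{1/4}$ functions with fixed compact support.

Take $d^3=V'(z)^2/k$ and $\Gamma=d^{-1}\mathcal G(V/d)$. Near $z$ we have $V\Gamma+\frac ik\Gamma''=1+O(d)$, $\|\Gamma\|\le Cd^{-1/2}$ and $\|\Gamma'\|\le Cd^{-3/2}$. Integrating \eqref{crit} against $\chi\Gamma$, where $\chi$ is a test function supported near $z$, gives
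$$\int\omega\chi=\int V''\vphi\,\chi\,\Gamma+o(1).$$
So \eqref{rayeq} holds in the limit. By Lemma \ref{ray}, $\vphi=0$ if $t_n\to\infty$, and $\vphi=cV$ with $c\alpha=0$ if $t_n\equiv0$.

\textbf{Step 2: the limit at the wall.} In this step assume that $\bar\mu_n:=\mu_n(0)\to\infty$, and put
$$\varpi_n(z)=\bar\mu_n^{3/2}\omega_n(z/\bar\mu_n).$$
By \eqref{uloc}, $\varpi_n$ is bounded in $H^2(0,\bar\mu_n)$, so it converges in $C^1_{\rm loc}$ to some $\varpi\in H^2(\R_+)$. Since $\phi_n$ is clamped, $\|k_n\phi_n\|_{L^2(0,Z/\bar\mu_n)}\le C_Zk_n\bar\mu_n^{-4}\to0$ for every $Z$. Hence
$$\varpi''=(i\hat kz+\hat\alpha^2)\varpi,\qquad\hat k=\lim k_n/\bar\mu_n^3,\quad\hat\alpha=\lim\alpha_n/\bar\mu_n,\quad\hat k^{1/3}+\hat\alpha=1 .$$
We show that $\varpi=0$, and that $c=0$ in Step 1. Let $\chi$ be a cut-off which equals $1$ near $0$ and is supported in $[0,1)$. The boundary conditions give
\begin{equation}\label{noslip}
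\int\chi e^{-\alpha_n\xi}\omega_n=-\int\chi'e^{-\alpha_n\xi}(\phi_n'+\alpha_n\phi_n).
\end{equation}
We multiply this identity by $\bar\mu_n^{5/2}$. If $\hat\alpha>0$, its limit is $\int e^{-\hat\alpha z}\varpi=0$, and $\varpi=0$ by Lemma \ref{wall}.

Let $\hat\alpha=0$, so that $k_n\sim\bar\mu_n^3$. The functions $\vphi_n=\bar\mu_n^{5/2}\phi_n$ are bounded in $H^1(0,1)$, so $|\vphi_n|\le C\xi^{1/2}$ there. They converge to $cV$, with $V=\theta_M'$, and $c=0$ unless $\alpha_n\to0$. This follows from Step 1 if $\alpha_n$ is bounded, and from \eqref{uloc} if $\alpha_n\to\infty$. By the equation and \eqref{uloc},
$$\big\|\bar\mu_n^{5/2}\omega_n-V_n''\vphi_n/V_n\big\|_{L^1(Z/\bar\mu_n,1)}\le C\bar\mu_n^{5/2}k_n^{-1}(\bar\mu_n/Z)^{1/2}\le CZ^{-1/2}.$$
Letting $n\to\infty$ and then $Z\to\infty$ in \eqref{noslip}, we find $\int\varpi=-c\int(\chi V')'=c$. Since $\int_0^\infty\mathrm{Ai}=1/3$,
$$\varpi(z)=3c\,e^{i\pi/6}\mathrm{Ai}(e^{i\pi/6}z).$$

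It remains to exclude $c\ne0$ when $\alpha_n\to0$. As in \cite{GVM}, we compare the phases of the viscous and inviscid contributions. Integration of the equation over $\R_+$ gives
$$\int F_n=\omega_n'(0)-ik_n\alpha_n^2\int V_n\phi_n-\alpha_n^4\int\phi_n .$$
We have $\int|\phi_n|\le C$. Also $\int V_n\vphi_n\to c\int V^2$, because $|V_n\vphi_n|\le C\rho_n^{1/6}$. Multiplying by $\bar\mu_n^{1/2}\sim\beta_n$, we obtain
$$3c\,e^{i\pi/3}\mathrm{Ai}'(0)=i\bar\mu_n\alpha_n^2\Big(c\int V^2+o(1)\Big)+o(1).$$
Since $\mathrm{Ai}'(0)$ is real and nonzero, and $e^{i\pi/3}\notin i\R$, this forces $c=0$. Thus $\varpi=0$.

\textbf{Conclusion.} The supremum in \eqref{claim} tends to $0$. This follows from \eqref{uloc} and Sobolev's inequality if $\alpha_n\to\infty$, and from Steps 1 and 2 otherwise. The boundary term in \eqref{claim} also tends to $0$. If $\bar\mu_n\to\infty$, it equals $|\varpi_n(0)|$. If $\bar\mu_n$ is bounded, then $\phi_n$ tends weakly to $0$ in $H^4(0,1)$. This contradicts the normalisation. \qed

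\section{Solution of the full equation and local uniqueness}\label{s4}

From now on $\nu\equiv1$, $V=\theta'$ and $v=\psi^0V$. Constants do not depend on $\lambda_0$ or $\eps$. By increasing $R_*$, we may assume that $\eps\le\lambda_0$ and that $\eps$ is as small as needed.

\subsection{The approximate solution}

\begin{lemma}\label{app}
For each $N\ge1$ and for $\lambda_0$ small enough, there is a function $\Psi=\Psi^I+\Psi^W$ which satisfies the boundary conditions of \eqref{qg} and $\|\mathcal N(\Psi)-f\|_{L^2}\le C\eps^N$. It has the form
\begin{gather*}
\Psi^I=\sum_{n=0}^{N+1}\eps^n\Big[\psi_n(x,y)+\chi(1-x)\,\eta_n\Big(\frac{1-x}\eps,y\Big)\Big]+\eps^{N+1}\tilde\psi(x,y),\\
\Psi^W=\chi(x)\sum_{n=0}^{N+1}\eps^n\theta_n\Big(\frac x\eps,y\Big),
\end{gather*}
with $\psi_0=\psi^S$, $\eta_0=0$ and $\theta_0=\psi^0\theta$. Here $\chi=1$ near $0$ and $\operatorname{supp}\chi\subset[0,1/4)$. The functions $\psi_n$, $\tilde\psi$, $e^{\xi/4}\eta_n(\xi,y)$ and $e^{\xi/4}\theta_n(\xi,y)$ are bounded in $C^{10}$.
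\end{lemma}

\begin{proof}
Insert the expansion in \eqref{qg}, expand the $\psi_n$ in Taylor series at each coast, and collect powers of $\eps$.

The interior and eastern terms are determined first. Since $\psi_0(1,y)=0$ and $\eta_0=0$, advection is of lower order in the eastern layer. So $\eta_n''''+\eta_n'$ is a decaying expression in earlier terms. The only decaying homogeneous solution is $e^{-\xi}$, and $\eta_n$ is fixed by $\eta_n'(0,y)=\p_x\psi_{n-1}(1,y)$. Next, $\p_x\psi_n$ is given by earlier terms, and we impose $\psi_n(1,y)=-\eta_n(0,y)$.

At the western coast, order zero is \eqref{pr}. For $n\ge1$, one integration from infinity gives
$$\Pc_V\theta_n+\lambda_0\big(v_y\theta_n'-\p_y(\psi^0+\theta_0)\,\theta_n''\big)=F_n,$$
with $\theta_n=-\psi_n(0,y)$ and $\theta_n'=-\p_x\psi_{n-1}(0,y)$ at $\xi=0$. Each term of $F_n'$ is a derivative of some $\theta_i$ with $i<n$, multiplied by a known function of at most polynomial growth. We lift the boundary values and apply Lemma \ref{lin} with $r\le s-1$, treating the term in $\lambda_0$ as a perturbation. Each step costs finitely many derivatives and an arbitrarily small part of the decay rate. So it suffices to take $s$ large in Theorem \ref{exist}, depending on $N$.

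After truncation, the only boundary error is $\eps^{N+1}\p_x\psi_{N+1}$, in the normal derivative. It is removed by a function $\tilde\psi$ which is cubic in $x$.
\end{proof}

Let $\Lc$ and $\Lc^I$ be the linearisations of $\mathcal N$ at $\Psi$ and at $\Psi^I$, acting on $H^4\cap H^2_0(\Omega)$. We call a quantity \emph{moderate} if it is at most $C\eps^{-M}$ for some absolute exponent $M$. In particular, $M$ must not depend on $N$. The lower order coefficients of our operators are moderate. So the clamped estimate for $\Delta^2$ and interpolation show that an $L^2$ bound with a moderate constant implies an $H^4$ bound with a moderate constant. The same holds on $\R_+\times\T$ with the weight $e^{\xi/8}$.

\subsection{The linearised equation}

Let $\Delta_\eps=\p_\xi^2+\eps^2\p_y^2$. For $x=\eps\xi<1/2$ we have $\eps\Lc=\mathcal A$, where
\begin{align*}
\mathcal A&=\lambda_0(v\,\p_y\Delta_\eps-v''\p_y)+\p_\xi-\Delta_\eps^2+\mathcal B,\\
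\mathcal B&=\lambda_0\big[(\Psi_\xi-v)\p_y\Delta_\eps-(\Delta_\eps\Psi_\xi-v'')\p_y-\Psi_y\,\p_\xi\Delta_\eps+(\Delta_\eps\Psi_y)\p_\xi\big].
\end{align*}
We extend the coefficients of $\mathcal B$ by zero for $\eps\xi\ge1/2$. Since $\Psi_\xi-v$ and $\Delta_\eps\Psi_\xi-v''$ are $O(\eps)$, the operator $\mathcal B$ is of order three in $(\p_\xi,\eps\p_y)$, with coefficients which are $O(\lambda_0)$ together with five $y$-derivatives. Let $w=e^{\xi/8}$ and $\Hc=w^{-1}L^2(\R_+)$.

\begin{lemma}\label{param}
If $\lambda_*$ is small and $R_*$ is large, then $\mathcal A$ has a right inverse from $L^2(\T;\Hc)$ to the clamped functions in $w^{-1}H^4(\R_+\times\T)$, and its norm is moderate.
\end{lemma}

\begin{proof}
The symbol $\ell(y,n)=e^{-iny}\mathcal Ae^{iny}$, acting on functions of $\xi$, is a polynomial in $n$. It equals $\OS+\mathcal B(y,n)$, with the profile $V(\cdot,y)$ and
$$k=\lambda_0\psi^0(y)\,n,\qquad\alpha=\eps n .$$
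Proposition \ref{os} applies if $R_*\min|\psi^0|\ge R_0$ and $\lambda_*$ is small. Let $\Xc$ be the clamped subspace of $w^{-1}H^4(\R_+)$, with the norm $\tn\cdot_w$. Let $\Yc$ be $\Hc$ with the norm $\|wF\|+\beta|\int F|$. Put $\Lambda=\jb{\lambda_0n}$, so that $c\Lambda\rho\le K\le C\Lambda$. Let $\iota=1$ if $|\alpha|\le1$, and $\iota=0$ otherwise.

\textbf{The inverse symbol.} Since $\beta\le\mu\rho^{-1/6}$ and $w^{-1}\rho^{-1/6}\in L^2$, \eqref{ctrl} gives $\|\p_y^i\mathcal B\|_{\Xc\to\Yc}\le C\lambda_0$ for $i\le5$. So $q=\ell^{-1}$ exists, and $\|q\|_{\Yc\to\Xc}\le C$.

For $\tilde v=\p_y^iv$ we have $|\tilde v|+|\tilde v''|\le Ce^{-2\xi/5}$. Moreover,
\begin{equation}\label{third}
\Lambda e^{-2\xi/5}\le C\Lambda^{1/3}K^{2/3}.
\end{equation}
If $|\alpha|\le1$, then, since $e^{-2\xi/5}w^{-1}\rho^{-5/6}\in L^2$,
$$\beta\Lambda\Big|\int(\tilde v\omega-\tilde v''\phi)\Big|=\beta\Lambda\alpha^2\Big|\int\tilde v\phi\Big|\le C\Lambda^{1/3}\|wK^{5/6}\phi\| .$$
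Therefore $\|\p_y^i\ell\|_{\Xc\to\Yc}\le C\Lambda^{1/3}$ for $1\le i\le5$. Differentiating $\ell q=I$ gives $\|\p_y^iq\|_{\Yc\to\Xc}\le C\Lambda^{i/3}$, and hence
\begin{equation}\label{q}
\|\p_y^iq\|_{\Hc\to\Xc}\le C\Lambda^{i/3+\iota/6}\qquad(0\le i\le5).
\end{equation}

\textbf{Derivatives in $n$.} For $1\le m\le4$ we have
\begin{equation}\label{dn}
\|\p_n^m\ell\|_{\Xc\to\Hc}\le C\Big(\frac{\lambda_0}\Lambda\Big)^m\Lambda^{1/3-\iota/6},\qquad\|\p_y\p_n^m\ell\|_{\Xc\to\Hc}\le C\Big(\frac{\lambda_0}\Lambda\Big)^m\Lambda^{1/3}.
\end{equation}
Indeed, $\eps\le\lambda_0$ implies $\eps/\jb\alpha\le\lambda_0/\Lambda$, so each derivative in $n$ gains a factor $\lambda_0/\Lambda$. The viscous terms and $\mathcal B$ are then handled by \eqref{ctrl}, and the transport term by \eqref{third} and \eqref{ctrl}. The better first bound for $\iota=1$ comes from
$$\Lambda(|V\omega|+\rho|\phi|)\le C\Lambda^{1/6}K^{5/6}(|U\omega|+|\phi|).$$

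\textbf{The parametrix.} For $F=\sum_nF_ne^{iny}$, let $\operatorname{Op}(p)F=\sum_ne^{iny}p(y,n)F_n$. Apply Sobolev's inequality in $z$ to $\sum_ne^{iny}p(z,n)F_n$, and then Parseval's formula in $y$. This gives
\begin{equation}\label{op}
\|\operatorname{Op}(p)\|_{L^2(\T;\Hc)\to L^2(\T;\Hc)}\le C\sup_{y,n}\big(\|p\|_{\Hc\to\Hc}+\|\p_yp\|_{\Hc\to\Hc}\big).
\end{equation}
By Leibniz' formula, on trigonometric polynomials,
$$\mathcal A\operatorname{Op}(q)=I+\operatorname{Op}(p),\qquad p=\sum_{m=1}^4\frac{(-i)^m}{m!}\,\p_n^m\ell\ \p_y^mq .$$
By \eqref{q} and \eqref{dn}, the $m$-th term and its $y$-derivative have norm at most $C\lambda_0^m\Lambda^{2(1-m)/3}\le C\lambda_0$. Thus $\|\operatorname{Op}(p)\|\le1/2$ for $\lambda_*$ small.

By \eqref{q} and \eqref{ctrl}, the norms of $q$ and $\p_yq$ on $\Hc$ are at most $C\Lambda^{1/2}\jb\alpha^{-4}\le C\eps^{-1/2}$. By \eqref{op} and the elliptic estimate, $\operatorname{Op}(q)$ maps $L^2(\T;\Hc)$ into $w^{-1}H^4$ with a moderate norm. The right inverse is $\operatorname{Op}(q)(I+\operatorname{Op}(p))^{-1}$.
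\end{proof}

\begin{propo}\label{inv}
If $\lambda_*$ is small and $R_*$ is large, then $\Lc$ is invertible and $\|\Lc^{-1}\|_{L^2\to H^4}\le C\eps^{-M}$, where $M\ge1$ is an absolute integer.
\end{propo}

\begin{proof}
We start with $\Lc^I$. Multiply $\Lc^I\phi=F$ by $-e^x\phi$. The terms $\p_x-\eps^3\Delta^2$ yield at least $c\mathsf E$, where $\mathsf E=\|\phi\|^2_{L^2}+\eps^3\|\phi\|^2_{H^2}$. After integration by parts, the two advection terms are bounded by
$$C\lambda_0\eps^2\int_\Omega\Big((|\nabla\Psi^I|+|\nabla^2\Psi^I|)|\nabla\phi|^2+|\nabla\Psi^I|\,|\phi\Delta\phi|+|\p_y\Delta\Psi^I|\,\phi^2\Big).$$
We have $|\nabla\Psi^I|\le C$, $|\nabla^2\Psi^I|\le C+C\eps(1-x)^{-2}$ and $|\p_y\Delta\Psi^I|\le C/\eps$. By Hardy's inequality and interpolation, the last display is at most $C\lambda_0\mathsf E$. Hence $\mathsf E\le C\|F\|_{L^2}^2$. As $\Lc^I$ has index zero, it has an inverse of moderate norm.

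Given $F\in L^2(\Omega)$, let $\phi^I=(\Lc^I)^{-1}F$. The coefficients of $\Lc-\Lc^I$ are supported in $x<1/4$ and carry a factor $e^{-\xi/4}$. So Lemma \ref{param} provides $\phi^W$ with $\mathcal A\phi^W=\eps(\Lc-\Lc^I)\phi^I$, and $\|w\phi^W\|_{H^4}/\|F\|_{L^2}$ is moderate. Let $\tilde\chi$ equal $1$ on $[0,1/4]$ and be supported in $[0,1/2)$. Then
$$\Lc\big(\phi^I-\tilde\chi(x)\phi^W(x/\eps,y)\big)=F-[\Lc,\tilde\chi]\phi^W .$$
The commutator is supported where $w\ge e^{1/(32\eps)}$, so its norm is at most $\|F\|_{L^2}/2$ for small $\eps$. A Neumann series gives a right inverse of $\Lc$ with a moderate norm. It is the inverse, because $\Lc$ has index zero.
\end{proof}

\subsection{Proof of Theorem \ref{valid}}

Take $N=2M+1$ in Lemma \ref{app}, then $\lambda_*$ small, and then $R_*$ large. The function $\Psi+\phi$ solves \eqref{qg} if and only if
$$\phi=\Lc^{-1}\big(f-\mathcal N(\Psi)-\lambda_0\eps^2\,\nabla^\perp\phi\cdot\nabla\Delta\phi\big).$$
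We have $\|\nabla^\perp\phi_1\cdot\nabla\Delta\phi_2\|_{L^2}\le C\|\phi_1\|_{H^4}\|\phi_2\|_{H^4}$. On the ball $\|\phi\|_{H^4}\le2\eps^M$, the right-hand side is therefore $C\eps^2$-Lipschitz and has norm at most $C\eps^{M+1}\le\eps^M$. So it has a unique fixed point in this ball.

This gives the solution $\psi^\eps=\Psi+\phi$ and its local uniqueness. It is smooth by elliptic regularity, and \eqref{expansion} follows from the form of $\Psi$.

In particular, $\eps\p_x\psi^\eps=\psi^0(y)V(x/\eps,y)+O(\eps)$ uniformly. By \eqref{polar}, $V(\cdot,y)$ takes the values $\pm\rho/h$ alternately, at points with spacing $L+O(\lambda_0)$. Moreover $\rho\ge c\eps^{0.52}\gg\eps$ for $\xi\le\log(1/\eps)$. Hence $\p_x\psi^\eps(\cdot,y)$ changes sign at least $C^{-1}\log(1/\eps)$ times. \qed

\end{document}
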